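\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}
\title{The threshold of chaos in general-relativistic and scalar-tensor cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spatially flat vacuum cosmologies with one scalar field are known to be non-chaotic. We determine how far this property survives the addition of negative curvature, or of a fluid with barotropic index $\gamma$ and coupling $\beta$. For Einstein frame potentials with periodic logarithmic slope, the topological entropy vanishes if the mean slope does not exceed the positive root of $\lambda(\lambda+|\beta|)=3\gamma$. This bound is optimal. If any larger slope is allowed, there are analytic decreasing potentials with horseshoes and strange attractors at arbitrarily small matter density. For $\beta=0$, every potential in the class with a critical point and mean slope above $\sqrt6$ is chaotic and has fractal basin boundaries. This proves chaos in a model of oscillating dark energy in which it had been seen only numerically.
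\end{abstract}

\begin{center}
{\bf Keywords:} scalar-tensor cosmology, dark energy, chaos.\\
{\bf PACS:} 98.80.-k, 04.50.+h, 05.45.-a
\end{center}

\section{Introduction}

Cosmological observations constrain the spatial curvature of the universe to be small, and they show that dark energy coexists with a substantial amount of matter \cite{Planck}. The simplest dynamical model of this situation contains a scalar field and a fluid in the Friedmann-Lema\^{\i}tre-Robertson-Walker metric
\be
ds^2=-dt^2+a^2(t)\left[\frac{dr^2}{1-Kr^2}+r^2\left(d\vartheta^2+\sin^2\vartheta\,d\varphi^2\right)\right].
\ee
We set the speed of light and $8\pi G$ equal to one, use an overdot for $d/dt$, and write $H=\dot a/a$.

Whether such a model is predictable is well understood when $K=0$ and the fluid is absent. The phase space is then two-dimensional, and it was argued in Ref.~\cite{Gunzig} that this excludes chaos. Faraoni, Jensen and Theuerkauf \cite{FJT} took the two-sheeted and non-compact structure of this space into account. They concluded that vacuum scalar-tensor cosmology with a general potential has neither chaos nor fractal basin boundaries (see also Refs.~\cite{deSouza,Protheroe}). Chaos is familiar, on the other hand, in closed universes that bounce \cite{Page,CornishShellard}, and it has been reported in models with two fields \cite{EastherMaeda}.

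Much less is known about ever-expanding universes with one field and either a fluid or $K=-1$. Their phase space is three-dimensional, so that the question is not decided by the vacuum result \cite{Fang}. The closest work to ours is that of Tian \cite{Tian1,Tian2}, who found period doubling and chaos numerically for a fluid and a minimally coupled field with potential
\be\label{tian}
U(\phi)=U_0\exp\left[-\frac{\lambda_1+\lambda_2}{2}\,\phi-\frac{\alpha(\lambda_1-\lambda_2)}{2}\sin\frac{\phi}{\alpha}\right].
\ee
A similar modulated exponential had been introduced by Dodelson, Kaplinghat and Stewart \cite{DKS} to address the coincidence problem. We are not aware of a proof of chaos in any model of this kind, or of a criterion that says when it can occur.

We give both here. First, the absence of chaos extends to universes with matter or negative curvature if the potential decays on average no faster than $e^{-\lambda_c\phi}$. The critical slope $\lambda_c$ is the one at which scaling solutions appear for pure exponentials \cite{CLW,Amendola}. Second, $\lambda_c$ is the exact threshold: immediately above it there are staircase potentials whose return map approaches, for dust, the logistic map. Third, for steep potentials chaos needs no tuning, and a single critical point per period suffices. The first result follows from a short estimate, and most of the paper is devoted to the other two.

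In section~2 we write the equations in the Einstein frame and define chaos. Section~3 treats potentials below the critical slope, section~4 shows that this slope cannot be increased, and section~5 deals with steep potentials, including (\ref{tian}). Section~6 summarizes the results and their limits.

\section{Scalar-tensor cosmology with matter or curvature}

We start from the action
\be
S=\frac12\int d^4x\sqrt{-g}\left[\Phi R-\frac{\omega(\Phi)}{\Phi}\,g^{ab}\nabla_a\Phi\nabla_b\Phi-V(\Phi)\right]+S_m ,
\ee
with $\Phi>0$, $2\omega+3>0$ and $V>0$. The term $S_m$ describes a fluid whose pressure is $\gamma-1$ times its density, with $2/3\le\gamma<2$. The Einstein frame \cite{FujiiMaeda} is defined by
\be
\tilde g_{ab}=\Phi g_{ab},\qquad d\phi=\pm\sqrt{\omega+\tfrac32}\;\frac{d\Phi}{\Phi},\qquad U=\frac{V}{2\Phi^2},
\ee
and we assume that $\phi$ ranges over the real line. From now on $t$, $a$, $H$ and the density $\rho$ refer to this frame. For $K=0$ the field equations are
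\begin{align}
&3H^2=E+\rho,\qquad E\equiv\tfrac12\dot\phi^2+U,\qquad \dot H=-\tfrac12\left(\dot\phi^2+\gamma\rho\right),\label{fried}\\
&\ddot\phi+3H\dot\phi+\frac{dU}{d\phi}=-\beta\rho,\qquad \dot\rho+3\gamma H\rho=\beta\dot\phi\rho,\label{kg}
\end{align}
where $\beta=\mp(4-3\gamma)/\sqrt{4\omega+6}$. We take $U$ of class $C^2$ and $\beta$ of class $C^1$.

In Brans-Dicke theory $\beta$ is constant, and the sign of $\phi$ can be chosen so that $\beta\ge0$. The same equations hold with $\beta=0$ in three important cases:
\begin{itemize}
\item general relativity with a minimally coupled field and any of these fluids;
\item any scalar-tensor theory with radiation, $\gamma=4/3$;
\item any scalar-tensor theory in vacuum with $K=-1$, on setting $\rho=3/a^2$ and $\gamma=2/3$.
\end{itemize}

We consider expanding universes, which expand forever because $3H^2\ge U>0$. Since $H$ never increases, any recurrence must be sought in dimensionless quantities, such as the deceleration parameter. Let a prime denote the derivative with respect to $N=\ln a$. In analogy with Ref.~\cite{CLW}, set
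\be
p=\phi',\qquad \Omega=\frac{\rho}{3H^2},\qquad y=\frac{U}{3H^2}=1-\Omega-\frac{p^2}{6},\qquad \sigma=-\frac1U\frac{dU}{d\phi}.
\ee
We call $\sigma(\phi)$ the {\em slope}. Eqs.~(\ref{fried}) and (\ref{kg}) give
\begin{align}
p'&=-\left[3y+\tfrac32(2-\gamma)\Omega\right]p+3\sigma y-3\beta\Omega,\label{peq}\\
\Omega'&=\Omega\left[p^2+\beta p-3\gamma(1-\Omega)\right],\label{Oeq}\\
(\ln H^2)'&=-p^2-3\gamma\Omega .\label{Heq}
\end{align}
The surfaces $\Omega=0$ and $y=0$ are invariant. The first is the vacuum phase space studied in Ref.~\cite{FJT}, and the second is the limit of negligible potential. The variables $p$ and $\Omega$ are bounded, so solutions exist for all $N\ge0$.

We call the model {\em periodic} if $\sigma$ and $\beta$ have a common period $P$. The potential is then $e^{-\bar\sigma\phi}$ times a positive periodic function, where $\bar\sigma$ is the mean of $\sigma$. The equations for $(\phi,p,\Omega)$ define a flow on the compact space
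\be
M=\left\{(\phi\bmod P,\;p,\;\Omega):\ \Omega\ge0,\ y\ge0\right\},
\ee
whose boundary consists of two annuli. We call the model {\em chaotic} if this flow has positive topological entropy \cite{Walters}. This means that the number of histories that can be distinguished with some fixed accuracy during $N$ e-folds grows exponentially with $N$.

It is often convenient to normalize by the energy of the field, using
\be
x=\dot\phi\sqrt{\frac3E},\qquad q=\frac{\rho}{E}=\frac{\Omega}{1-\Omega},\qquad \frac UE=1-\frac{x^2}{6}.
\ee
From $(\ln E)'=-x^2-\beta q\phi'$ and $(\ln\rho)'=-3\gamma+\beta\phi'$ one finds
\begin{align}
\phi'&=\frac{x}{\sqrt{1+q}},\qquad x'=\left(3-\frac{x^2}{2}\right)\left(\frac{\sigma-\beta q}{\sqrt{1+q}}-x\right),\label{xeq}\\
q'&=q\left(x^2-3\gamma+\beta x\sqrt{1+q}\right).\label{qeq}
\end{align}
Wherever $x>0$, the field itself can serve as the independent variable.

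\section{Non-chaotic dynamics below a critical slope}

Suppose that $|\beta(\phi)|\le\beta_0$, and let $\lambda_c$ be the positive root of
\be\label{lc}
\lambda_c(\lambda_c+\beta_0)=3\gamma .
\ee
Note that $\lambda_c\le\sqrt{3\gamma}<\sqrt6$.

\medskip\noindent
{\bf Result I.} {\em If $U\ge U_0e^{-\lambda_c|\phi|}$ for some $U_0>0$, then $\Omega\to0$ along every expanding solution. A periodic model with $|\bar\sigma|\le\lambda_c$ has zero topological entropy.}
\medskip

The first statement requires neither periodicity nor a bound on $\sigma$. It generalizes the known behaviour of exponential potentials \cite{CLW,Amendola}, and the estimate is in the spirit of the late-time bounds of Ref.~\cite{Shiu}.

Start the solution at $N=0$ with $\Omega>0$, and put $s=|\phi(N)-\phi(0)|$ and $I=\int_0^N\Omega\,dN$. Let $C$ denote constants that depend on the solution. Eq.~(\ref{Heq}) and $3H^2\ge U$ give
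\be\label{est1}
\ln\frac{H^2(0)}{H^2(N)}=\int_0^Np^2\,dN+3\gamma I\le\lambda_cs+C .
\ee
Since $p^2\ge2\lambda_c|p|-\lambda_c^2$, the integral is at least $2\lambda_cs-\lambda_c^2N$. Therefore
\be\label{est2}
\lambda_cs\le\lambda_c^2N-3\gamma I+C .
\ee
The fluid equation gives $\ln\rho\le\beta_0s-3\gamma N+C$. Combining this with eqs.~(\ref{est1}), (\ref{est2}) and (\ref{lc}), we obtain
\be
\ln\Omega\le(\lambda_c+\beta_0)s-3\gamma N+C\le-3\gamma I+C .
\ee
If $I\to\infty$, then $\Omega\to0$. Otherwise $\Omega$ is integrable and, by eq.~(\ref{Oeq}), has a bounded derivative, so again $\Omega\to0$.

A periodic model with $|\bar\sigma|\le\lambda_c$ obeys the assumed bound on $U$. No interior point of $M$ is then recurrent, so by the Poincar\'e recurrence theorem every invariant probability measure is carried by the two boundary annuli. A continuous flow on a compact surface has zero entropy \cite{Young}. By the variational principle \cite{Walters}, the entropy on $M$ vanishes.

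\section{Chaotic dynamics above the critical slope}

In this section $\beta=\beta_0\ge0$ is constant. The {\em return map} of a periodic model takes the values of $(x,q)$ at one value of $\phi$ to their values one period later.

\medskip\noindent
{\bf Result II.} {\em Let $\lambda_*>\lambda_c$ and $\Omega_*>0$.

(a) There is a real analytic periodic slope with $0<\sigma<\lambda_*$ whose return map has a hyperbolic invariant set conjugate to the full shift on two symbols. In particular, the model is chaotic.

(b) There is a one-parameter family of such slopes in which, for a set of parameters of positive Lebesgue measure, the return map has a strange attractor. By this we mean an ergodic Sinai-Ruelle-Bowen (SRB) measure, with one positive and one negative Lyapunov exponent, that gives the time averages for a set of initial data of positive measure.

In both cases $0<\Omega<\Omega_*$ at all times along the chaotic solutions.}
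\medskip

Fix $\lambda$ with $\lambda_c<\lambda<\min(\lambda_*,\sqrt6)$, so that
\be
\mu=\lambda+\beta-\frac{3\gamma}{\lambda},\qquad \nu=\frac3\lambda-\frac\lambda2
\ee
are positive. The ratio $\nu/\mu$ is strictly decreasing in $\lambda$, and we may assume it irrational.

We first let $\sigma$ be piecewise constant, and smooth it at the end. A {\em step} consists of a ramp of length $L$, on which $\sigma=\lambda$, followed by a plateau of length $\ell$, on which $\sigma=0$. The variables $x$ and $q$ are continuous at the junctions. Matter gains on the field along the ramp and brakes it on the plateau. If the field only just reaches the end of the plateau, a little more matter causes a long delay, during which the matter is strongly diluted. This folds the phase space, as we now show.

Consider the plateau first. With $\sigma=0$, the equations for $(x,q)$ are analytic and autonomous. The origin is a sink, whose basin contains the segment $|x|<\sqrt6$, $q=0$. Its eigenvalues $-3$ and $-3\gamma$ have no resonance of order two or higher when $2/3\le\gamma<2$. By Poincar\'e's linearization theorem \cite{Arnold}, there are analytic coordinates $(X,Y)$, equal to $(x,q)$ to first order at the origin, in which
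\be\label{plin}
X'=-3X-3\beta Y,\qquad Y'=-3\gamma Y .
\ee
The flow extends these coordinates to the whole basin. Near the origin the invariant line $q=0$ is a graph $Y=O(X^2)$. A leading term $X^j$ in this graph would require $j=\gamma$, which is impossible, so the line is $Y=0$. It follows that $Y/q$ is analytic and positive near the line, and that $X_*\equiv X(\lambda,0)$ is positive.

On an unlimited plateau the field would be displaced by
\be
{\cal D}(x,q)=\int_0^\infty\phi'\,dN .
\ee
This function is analytic on the basin, because the convergence to the sink is exponential, and $\phi+{\cal D}$ is conserved. In vacuum it reduces to $D(x)=\sqrt{2/3}\;{\rm artanh}(x/\sqrt6)$, and near the origin
\be\label{Dexp}
{\cal D}=\frac X3+O(X^2)+O(Y).
\ee
By eq.~(\ref{xeq}), $\left(\phi+D(x)\right)'=-(x/2+\beta)q+O(q^2)$. Integrating along the vacuum solution that starts at $x=\lambda$ gives
\be\label{Dq}
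\partial_q{\cal D}(\lambda,0)=-\int_0^\infty\left(\frac x2+\beta\right)\frac{\partial q(N)}{\partial q(0)}\,dN<0 .
\ee

Consider next the ramp, with $\phi$ as the independent variable. The vacuum power-law solution $(x,q)=(\lambda,0)$ is a saddle with linearization
\be
\frac{dx}{d\phi}=-\nu\left[x-\lambda+\left(\frac\lambda2+\beta\right)q\right],\qquad\frac{dq}{d\phi}=\mu q .
\ee
Put $k=\nu(\lambda/2+\beta)/(\mu+\nu)>0$. Since $\nu/\mu$ is irrational, Sternberg's theorem \cite{Sternberg} provides $C^\infty$ coordinates $(\zeta,\theta)$ near the saddle, equal to $(x-\lambda+kq,\,q)$ to first order, in which
\be\label{rlin}
\frac{d\zeta}{d\phi}=-\nu\zeta,\qquad\frac{d\theta}{d\phi}=\mu\theta .
\ee
The stable manifold is $q=0$, so $\theta/q$ is smooth and positive. At the saddle, eq.~(\ref{Dq}) yields
\be\label{cdef}
d_0\equiv-\partial_\theta{\cal D}=k\,\frac{dD}{dx}(\lambda)-\partial_q{\cal D}(\lambda,0)>0 .
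\ee

Let the ramp begin at $\phi=0$. The vacuum solution that starts there from rest tends to the saddle. Fix $L_0$ so large that at $\phi=L_0$ it lies in a box of the coordinates $(\zeta,\theta)$. The flow in the time $N$ is smooth also at $x=0$, and it crosses $\phi=L_0$ transversally. It therefore carries initial data $(x,q)$ near $(0,0)$ to
\be
(\zeta,\theta)=\left(G_1(x,q),\;q\,G_2(x,q)\right),
\ee
with $G_1$ and $G_2$ smooth and $G_2(0,0)>0$.

We now introduce a small parameter $\delta$ and a control parameter $A>0$, and choose
\be\label{Lell}
e^{\mu(L-L_0)}=\frac{A\,\delta^{-\gamma}}{d_0\,G_2(0,0)},\qquad \ell=D(x_L)-\delta .
\ee
Here $x_L$ is the value of $x$ with which the vacuum solution from rest leaves the ramp. We write the data at the beginning of the step as
\be\label{scal}
x=\delta\,\xi,\qquad q=\delta^{1+\gamma}\chi,\qquad u\equiv A\chi ,
\ee
and let $(A,\xi,\chi)$ range over a compact subset of $\{A>0,\ \xi>0,\ 0<u<1\}$. In what follows, $o(1)$ denotes a function of these variables, and of the variable $\tau$ below, that tends to zero uniformly with all its derivatives as $\delta\to0$.

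By eq.~(\ref{rlin}) the solution stays in the coordinate box from $\phi=L_0$ to the end of the ramp, where
\be\label{rampend}
\zeta=\zeta_L+\delta\,o(1),\qquad\theta=\frac{\delta}{d_0}\left[u+o(1)\right].
\ee
The value $\zeta_L=e^{-\nu(L-L_0)}G_1(0,0)=o(1)$ corresponds to $x_L$. We have used that $e^{-\nu L}$ is a constant times $A^{-\nu/\mu}\delta^{\gamma\nu/\mu}$. Eqs.~(\ref{cdef}), (\ref{Lell}) and (\ref{rampend}) show that the solution enters the plateau with
\be\label{entry}
{\cal D}-\ell=\delta\left[1-u+o(1)\right],\qquad X=X_*+o(1),\qquad Y=\delta\left[Y_*u+o(1)\right],
\ee
where $Y_*$ is a positive constant.

Count $N$ from this moment and write $e^{-3N}=\delta\tau$, with $\tau$ in a compact subset of $(0,\infty)$. In the solution of eq.~(\ref{plin}), the term of $X$ proportional to $\beta$ is
\be
-\beta\,Y(0)\,\frac{(\delta\tau)^\gamma-\delta\tau}{1-\gamma},
\ee
or $\beta Y(0)\,\delta\tau\ln(\delta\tau)$ if $\gamma=1$. In either case it is $\delta\,o(1)$, so that
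\be\label{late}
X=\delta\left[X_*\tau+o(1)\right],\qquad Y=\delta^{1+\gamma}\left[Y_*u\,\tau^\gamma+o(1)\right].
\ee
The field is at the end of the plateau when $\cal D$ has dropped by $\ell$. By eqs.~(\ref{Dexp}), (\ref{entry}) and (\ref{late}), this condition reads $X_*\tau/3=1-u+o(1)$. The implicit function theorem gives
\be\label{tau}
\tau=\frac{3(1-u)}{X_*}+o(1).
\ee

At this time $x>0$. The region $x\le0$ is forward invariant on the plateau, so $x$ was positive on the whole plateau, and we have found the first exit. On the ramp $x$ is also positive, because $x'>0$ at $x=0$ when $q$ is small. Moreover, $q=O(\delta)$ during the entire step.

At the exit, the variables (\ref{scal}) have the values $3(1-u)+o(1)$ and $Y_*(3/X_*)^\gamma u(1-u)^\gamma+o(1)$. We absorb the constant factor by rescaling $\chi$ and $A$ inversely, which leaves $u$ unchanged. One step thus acts as
\be\label{step}
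(\xi,\chi)\longmapsto\left(3(1-u),\;f(u)\right)+o(1),\qquad f(u)=u(1-u)^\gamma .
\ee
On a staircase of identical steps the limiting dynamics is $u\mapsto Au(1-u)^\gamma$. For dust this is the logistic map.

To obtain the quadratic family for every $\gamma$, we alternate two steps with the same $\delta$ and parameters $A_1$ and $A_2$. We then magnify a neighbourhood of the fold, as is customary near homoclinic tangencies \cite{MoraViana}. The maximum of $f$ is at $u_c=1/(1+\gamma)$, where $d^2\ln f/du^2=-(1+\gamma)^3/\gamma$. With $m=(1+\gamma)^2/2$ and a second small parameter $\epsilon$, set
\be
A_1=\frac{u_c+\epsilon b/m}{(1-\epsilon)\,\epsilon^\gamma},\qquad A_2=\frac{1-\epsilon}{f(u_c)},
\ee
and introduce coordinates $(v,w)$ by
\be
A_1\chi=u_c+\frac{\epsilon v}{m},\qquad\xi=3\epsilon\left(1+\frac w{10}\right).
\ee
We take $|v|,|w|\le4$ and $|b|\le6$. In the limit $\delta\to0$, the value of $u$ for the second step is $u_2=A_2f(A_1\chi)$, and
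\be
1-u_2=\epsilon\left[1+\frac{\epsilon v^2}{\gamma u_cm}+O(\epsilon^2)\right].
\ee
Hence both steps lie in the domain of eq.~(\ref{step}). After the second step,
\be
A_1\chi=A_1f(u_2)=u_c+\frac\epsilon m\left(v^2+b\right)+O(\epsilon^2),\qquad\xi=3\epsilon+O(\epsilon^2),
\ee
with remainders analytic in $(\epsilon,v,w,b)$. Choosing first $\epsilon$ and then $\delta$ small, we obtain the return map
\be\label{henon}
(v,w)\longmapsto\left(v^2+b,\;0\right)+B(v,w,b),
\ee
where the $C^2$ norm of $B$ is as small as we wish. Also $\Omega<\Omega_*$ throughout the period.

It remains to smooth the slope, with $\epsilon$ and $\delta$ now fixed. On the compact family of solutions considered, $x$ is bounded away from zero, so the equations in the variable $\phi$ are regular. Replace each jump of $\sigma$ by a smooth monotone transition, placed in a thin layer inside the adjacent ramp. As the layers shrink, the maps across them tend to the identity with all derivatives, and they do not depend on $b$. Thus eq.~(\ref{henon}) holds for a smooth family $\sigma_b$ of period $P_b$, with $0\le\sigma_b\le\lambda$.

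The function $\sigma_b(P_bz)$ is smooth in $(b,z)$ and has period one in $z$. Add a small positive constant to it, and approximate the result in $C^3$ by a polynomial in $b$, $\cos2\pi z$ and $\sin2\pi z$. By smooth dependence of solutions on their equations, $B$ changes arbitrarily little in $C^2$. The resulting slopes are analytic and satisfy $0<\sigma<\lambda_*$.

For part (a), take $b=-6$. Two strips, close to $\sqrt2\le|v|\le\sqrt{10}$, are mapped across the square $|v|,|w|\le4$. On these strips the derivative of (\ref{henon}) preserves the cone $|dw|\le|dv|$ and at least doubles $|dv|$ in it. The return map is a diffeomorphism onto its image. Its inverse preserves the complementary cone, and expands $|dw|$ there by a factor that is large when $B$ is small. These are the Conley-Moser conditions \cite{Moser}, which give a hyperbolic set conjugate to the full two-shift. The return time is bounded on this set, so the flow has positive entropy.

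For part (b) we use a theorem of Berger \cite{Berger}, which extends those of Refs.~\cite{BC,MoraViana}. It states that, if the $C^2$ norm of $B$ on $[-3,3]^3$ is below a fixed constant, then for a set of $b$ of positive Lebesgue measure the map (\ref{henon}) has an invariant, ergodic, hyperbolic SRB measure whose basin has positive area. This completes the proof of Result~II.

\section{Chaotic dynamics in steep potentials}

The staircases of section~4 have carefully adjusted plateaus. For steep potentials no adjustment is needed. We now take $\beta=0$, and call a solution {\em trapped} if $\phi$ remains bounded. For such a solution $H$ has a positive limit, so eq.~(\ref{Heq}) implies $p\to0$ and $\Omega\to0$. The solution therefore approaches the de Sitter equilibria.

\medskip\noindent
{\bf Result III.} {\em Let $\beta=0$, and let $\sigma$ be a periodic $C^1$ slope that has a zero and has mean $\bar\sigma>\sqrt6$. Then the model is chaotic, and the boundary of the set of trapped solutions has Hausdorff dimension greater than two. Every $C^1$ slope of the same period that is uniformly close enough to $\sigma$ is also chaotic.}
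\medskip

The mechanism uses the known freezing of a fast field by matter \cite{SWZ}. The place where the field freezes depends on the initial amount of matter. If this place is close to a critical point of $U$, the field lingers there and the matter is diluted again. We turn this into a proof by following the stretching of paths, as in the theory of topological horseshoes \cite{KennedyYorke,PapiniZanolin}.

Translate $\phi$ so that the periodic function $\ln U+\bar\sigma\phi$ has its maximum at zero. Then
\be\label{Ubound}
U(\phi)\le U(0)\,e^{-\bar\sigma\phi},\qquad\sigma(0)=\bar\sigma>0,
\ee
with equality in the first relation at $\phi=nP$. Let $\phi_0\in(-P,0)$ be the largest negative zero of $\sigma$, and put $c=1-\gamma/2$. Since $d\sigma/d\phi\ge0$ at $\phi_0$, there is $\eta\in(0,1)$ with $\phi_0-\eta>-P$ and
\be
\sigma(\phi_0-s)\le\frac{c^2s}{4}\qquad(0\le s\le\eta).
\ee

We show first that {\em a solution with $\phi=\phi_0-\eta$ and $0<p<c\eta$ never reaches $\phi_0$.} For $|p|\le1$, the friction coefficient in eq.~(\ref{peq}) is at least $3c(1-p^2/6)\ge2c$. With $s=\phi_0-\phi$, on the line $p=cs$ we have
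\be
(p-cs)'\le-2cp+\tfrac34c^2s+cp=-\tfrac14c^2s<0 .
\ee
Thus $p<cs$ as long as $p>0$, and $s$ cannot reach zero in finite time. Suppose that $p$ vanishes at some $\phi_t<\phi_0$. Then $\sigma(\phi_t)\ne0$, since otherwise $p\equiv0$ by uniqueness. The field turns back, $E$ falls below $U(\phi_t)$, and $\phi_t$ is never reached again. The solution is trapped, because $E$ decreases and $U\to\infty$ as $\phi\to-\infty$.

Next we locate the point of freezing. Choose $0<q_0<q_1$ and $x_1>0$ such that
\be
g\equiv\bar\sigma-\sqrt{6(1+q_0)}>0,\qquad\sqrt{\frac{6}{1+q_1}}<c\eta,\qquad1-\frac{x_1^2}{6}=\frac c2\,e^{-\bar\sigma P}.
\ee
Consider data at $\phi=0$ with $0\le x\le x_1$ and $0<q\le q_+$, where $q_+<q_0$ is small. The field starts moving forward, since $\sigma(0)>0$. While $x>0$,
\be\label{phitime}
\frac{d\ln E}{d\phi}=-x\sqrt{1+q},\qquad\frac{d\ln q}{d\phi}=\sqrt{1+q}\left(x-\frac{3\gamma}{x}\right).
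\ee
As long as $q\le q_0$, the first of these equations and eq.~(\ref{Ubound}) give
\be\label{kin}
1-\frac{x^2}{6}=\frac UE\le e^{-g\phi},
\ee
so that $x$ stays positive and approaches $\sqrt6$. The second expression in eq.~(\ref{phitime}) is then at most $\bar\sigma$. For large $\phi$ it exceeds a positive constant, because $\gamma<2$. Therefore $q$ reaches $q_0$, and it does so at $\phi\ge\bar\sigma^{-1}\ln\left(q_0/q(0)\right)$.

By eq.~(\ref{kin}), $x$ is at that point as close to $\sqrt6$ as we like if $q_+$ is small. On the invariant surface $x=\sqrt6$ we have $q'=(6-3\gamma)q$. By continuous dependence on the data, we can fix $q_+$ so that the solution then goes from $q_0$ to $q_1$ with $q'>0$ and $x>0$, while $\phi$ advances by less than a constant $C$.

Let $F(x,q)$ be the value of $\phi$ at which $q$ first equals $q_1$. We say that the solution {\em freezes} there. The crossing is transversal, so $F$ is continuous, and $F\to\infty$ uniformly as the initial $q$ tends to zero. Up to the freezing, $q\le q_0$ wherever $\phi\le F-C$. At the freezing, $0<p<c\eta$.

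Now choose integers $n_1<n_2$, and then $q_-\in(0,q_+)$, such that
\be\label{n12}
(n_1-1)P>1+\max_xF(x,q_+),\quad(n_2-n_1-1)P>C+1,\quad\min_xF(x,q_-)>n_2P .
\ee
Let ${\cal R}=[0,x_1]\times[q_-,q_+]$, and call a path in $\cal R$ a {\em crossing} if it joins the edges $q=q_\pm$. For data in $\cal R$, the initial density is bounded and $\rho\propto e^{-3\gamma N}$. Since $q\le\rho/U$, there is a time $N_*$ such that any solution that reaches $n_1P$ or $n_2P$ at a time $N\ge N_*$ has $q<q_-/2$ there.

The key fact is the following. {\em For $n=n_1$ and for $n=n_2$, every crossing contains a subpath on which $F$ lies in $J_n=[nP+\phi_0-\eta,\,nP]$, and which the flow carries to a crossing at $\phi=nP$, with $p>0$ and in a time at most $N_*$.}

Indeed, by eq.~(\ref{n12}) there is a subpath along which $F$ stays in $J_n$ and runs from $nP$ to $nP+\phi_0-\eta$. Consider those of its points whose solutions reach $nP$ before the time $N_*$, with $p>0$ for $N>0$ until then. They form a relatively open set. This set contains the first endpoint, whose solution arrives with $q=q_1>q_+$. It does not contain the last endpoint, whose solution is trapped before $nP+\phi_0$.

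At the first point outside this set, continuity shows that the solution reaches $nP$ at a time $N\le N_*$ with $p\ge0$. An intermediate zero of $p$ would have $p'=0$, hence $\sigma=0$ and $p\equiv0$, which is impossible. A zero on arrival is impossible as well, because $\sigma(nP)>0$ would make $p$ negative just before. The arrival time is therefore exactly $N_*$, and $q<q_-$ on arrival. Up to this point of the path the arrival data vary continuously. On some smaller subpath, the arrival value of $q$ thus runs from $q_+$ to $q_-$ and stays between them.

It remains to check that $x\le x_1$ on arrival. Between the freezing and the arrival $q$ has decreased, so by eq.~(\ref{qeq}) there was a time at which $x^2<3\gamma$, that is, $U/E>c$. At that time $\phi>(n-1)P$, and eq.~(\ref{Ubound}) gives $U\le U(nP)e^{\bar\sigma P}$. Since $E$ decreases, $U/E>ce^{-\bar\sigma P}$ on arrival. This implies $x<x_1$ and proves the key fact.

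By periodicity the construction can be iterated. On any crossing we obtain nested compact subpaths labelled by the finite words in the letters $n_1$ and $n_2$. Each letter accounts for one leg of the solution, of duration at most $N_*$.

Take two solutions with different words of length $j$. On the first leg where the words differ, both solutions start from the same value of $\phi$. Consider the time at which the one with the letter $n_1$ freezes, so that it has $q=q_1$. If the two values of $\phi$ have differed by less than one until then, eq.~(\ref{n12}) shows that the other solution is on the same leg and still has $q\le q_0$. In either case, the two solutions are at least a fixed distance $\Delta>0$ apart in $M$ at some time $N\le jN_*$. There are $2^j$ words, and hence
\be
h_{\rm top}\ge\frac{\ln2}{N_*}>0 .
\ee

This construction involves only solutions starting in the compact set $\cal R$ and bounded intervals of time, and its conditions hold with a margin. The freezing is transversal, and $x_1$ and $N_*$ were chosen with room to spare. Trapping was used only to ensure $\phi<nP$ up to the time $N_*$, whereas it gives $\phi<nP+\phi_0$. By Gronwall's inequality the construction survives a uniformly small change of $\sigma$, with $q_0$ slightly increased in the last argument. Nearby slopes are therefore chaotic too.

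Let $\cal T$ be the set of trapped data for the original slope. Every crossing contains a point of $\cal T$, and hence so does each of the nested subpaths. Each of these subpaths also contains a point that follows an infinite word and is not trapped. Being connected, it meets $\partial{\cal T}$. By compactness, every infinite word is realized by a point of $\partial{\cal T}$ on the given crossing.

If $\Lambda$ is a Lipschitz constant of the vector field, points whose words differ within the first $j$ letters are at least $\Delta e^{-\Lambda jN_*}$ apart. The map from these points onto the space of words is thus H\"older continuous, and the points form a set of Hausdorff dimension at least $d=\ln2/(\Lambda N_*)>0$. This holds on every segment $x={\rm const}$ of $\cal R$. By the slicing inequality for Hausdorff dimension \cite{Falconer}, $\partial{\cal T}$ has dimension at least $1+d$ in the plane $\phi=0$. The flow is transversal to this plane for $x>0$ and preserves $\cal T$, so the dimension in the full phase space is at least $2+d$. This proves Result~III.

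The value $\sqrt6$ cannot be lowered. Given $0<\bar\sigma<\sqrt6$, take $\varepsilon>0$ with $\sqrt6\,(1-\varepsilon)^{3/2}>\bar\sigma$. Choose a periodic model with wells so deep that $U\le\varepsilon\,U(P)$ on a fraction $1-\varepsilon$ of the interval $[0,P]$. A solution that is not trapped eventually moves forward, and has $E\ge U(nP)$ before reaching $nP$. It then has $x^2\ge6(1-\varepsilon)$ on that fraction of every period. By eq.~(\ref{phitime}), $\ln E$ loses at least $\sqrt6\,(1-\varepsilon)^{3/2}P$ per period, which eventually contradicts $E\ge U$. All solutions are therefore trapped, and the entropy vanishes as in section~3.

We finally apply these results to the models of the introduction. The potential (\ref{tian}), with $\lambda_1>|\lambda_2|$, has a slope that oscillates between $\lambda_2$ and $\lambda_1$, with mean $(\lambda_1+\lambda_2)/2$. For every $\alpha>0$ it is
\begin{itemize}
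\item non-chaotic if $\lambda_1+\lambda_2\le2\sqrt{3\gamma}$;
\item chaotic if $\lambda_1+\lambda_2>2\sqrt6$ and $\lambda_2\le0$;
\item chaotic if $\lambda_1>2\sqrt6$ and $\lambda_2$ is positive and small enough, depending on $\lambda_1$, $\alpha$ and $\gamma$.
\end{itemize}
The last case consists of strictly decreasing potentials, which are those proposed in Refs.~\cite{Tian1,Tian2}. Similarly, the potential $e^{-\lambda\phi}\left[1+\varepsilon\sin(\phi/\alpha)\right]$ of Ref.~\cite{DKS} is non-chaotic if $0\le\lambda\le\sqrt{3\gamma}$ and $|\varepsilon|<1$. It is chaotic if
\be
\lambda>\sqrt6,\qquad\frac{\alpha^2\lambda^2}{1+\alpha^2\lambda^2}\le\varepsilon^2<1 ,
\ee
the last condition being that for the existence of a critical point.

\section{Discussion and conclusions}

The conclusion of Ref.~\cite{FJT} extends to universes with a fluid or with negative curvature up to a definite slope, and no further. In general relativity, and in Brans-Dicke theory with any $\omega>-3/2$, all periodic models with $|\bar\sigma|\le\lambda$ are non-chaotic if and only if
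\be
\lambda\left(\lambda+|\beta|\right)\le3\gamma .
\ee
The threshold is $\sqrt3$ for dust in general relativity. In every theory considered here it is $2$ for radiation and $\sqrt2$ for open vacuum universes.

Chaos thus requires neither a bounce, nor a second field, nor a minimum of the potential. Nor is it removed by making the universe nearly flat and nearly empty. The chaotic solutions of section~4 remain arbitrarily close to the vacuum phase space forever, and yet the irregularity does not fade in this limit. By eq.~(\ref{tau}), the number of e-folds spent on a plateau is $-\frac13\ln(1-u)$ plus a term that, in the limit, is the same for all solutions. Its fluctuations therefore stay finite as $\delta\to0$.

These effects are not artefacts of the Einstein frame or of the identification of $\phi$ modulo $P$. In Brans-Dicke theory $(\ln\Phi)'$ is a constant multiple of $p$, so the gravitational coupling itself evolves chaotically. The fractal basin boundaries of section~5 concern the actual fate of the universe. Their dimension is unchanged by the smooth change of variables to the Jordan frame.

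Several questions remain open. Between $\lambda_c$ and $\sqrt6$ the outcome depends on the shape of the potential, and we have not classified these shapes. Result~III assumes $\beta=0$ and yields chaotic solutions, but it does not show that they attract a set of positive measure. Finally, it gives no explicit bound on the positive values of $\lambda_2$ allowed in eq.~(\ref{tian}), so the particular parameter values simulated in Refs.~\cite{Tian1,Tian2} would require a quantitative version of the argument.

\begin{thebibliography}{99}
\bibitem{Planck} N. Aghanim {\em et al.}, {\em Astron. Astrophys.} {\bf 641}, A6 (2020).
\bibitem{Gunzig} E. Gunzig, L. Brenig, A. Figueiredo and T.M. Rocha Filho, {\em Mod. Phys. Lett. A} {\bf 15}, 1363 (2000).
\bibitem{FJT} V. Faraoni, M.N. Jensen and S.A. Theuerkauf, {\em Class. Quantum Grav.} {\bf 23}, 4215 (2006), gr-qc/0605050.
\bibitem{deSouza} J.C.C. de Souza and V. Faraoni, {\em Class. Quantum Grav.} {\bf 24}, 3637 (2007), arXiv:0706.1223.
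\bibitem{Protheroe} V. Faraoni and C.S. Protheroe, {\em Gen. Rel. Grav.} {\bf 45}, 103 (2013), arXiv:1209.3726.
\bibitem{Page} D.N. Page, {\em Class. Quantum Grav.} {\bf 1}, 417 (1984).
\bibitem{CornishShellard} N.J. Cornish and E.P.S. Shellard, {\em Phys. Rev. Lett.} {\bf 81}, 3571 (1998).
\bibitem{EastherMaeda} R. Easther and K. Maeda, {\em Class. Quantum Grav.} {\bf 16}, 1637 (1999).
\bibitem{Fang} W. Fang {\em et al.}, {\em Dynamical system of scalar field from 2-dimension to 3-D and its cosmological implication}, arXiv:1402.4045.
\bibitem{Tian1} S.X. Tian, {\em Phys. Rev. D} {\bf 101}, 063531 (2020), arXiv:1912.13208.
\bibitem{Tian2} S.X. Tian, {\em Phys. Rev. D} {\bf 102}, 063509 (2020), arXiv:2010.03314.
\bibitem{DKS} S. Dodelson, M. Kaplinghat and E. Stewart, {\em Phys. Rev. Lett.} {\bf 85}, 5276 (2000).
\bibitem{CLW} E.J. Copeland, A.R. Liddle and D. Wands, {\em Phys. Rev. D} {\bf 57}, 4686 (1998).
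\bibitem{Amendola} L. Amendola, {\em Phys. Rev. D} {\bf 62}, 043511 (2000).
\bibitem{FujiiMaeda} Y. Fujii and K. Maeda, {\em The Scalar-Tensor Theory of Gravitation} (Cambridge University Press, 2003).
\bibitem{Walters} P. Walters, {\em An Introduction to Ergodic Theory} (Springer, 1982).
\bibitem{Shiu} G. Shiu, F. Tonioni and H.V. Tran, {\em Accelerating universe at the end of time}, arXiv:2303.03418.
\bibitem{Young} L.-S. Young, {\em Topology} {\bf 16}, 469 (1977).
\bibitem{Arnold} V.I. Arnold, {\em Geometrical Methods in the Theory of Ordinary Differential Equations} (Springer, 1988), ch.~5.
\bibitem{Sternberg} S. Sternberg, {\em Amer. J. Math.} {\bf 80}, 623 (1958).
\bibitem{MoraViana} L. Mora and M. Viana, {\em Acta Math.} {\bf 171}, 1 (1993).
\bibitem{Moser} J. Moser, {\em Stable and Random Motions in Dynamical Systems} (Princeton University Press, 1973), ch.~III.
\bibitem{Berger} P. Berger, {\em Abundance of non-uniformly hyperbolic H\'enon-like endomorphisms}, {\em Ast\'erisque} {\bf 410} (2019), arXiv:0903.1473.
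\bibitem{BC} M. Benedicks and L. Carleson, {\em Ann. Math.} {\bf 133}, 73 (1991).
\bibitem{SWZ} P.J. Steinhardt, L. Wang and I. Zlatev, {\em Phys. Rev. D} {\bf 59}, 123504 (1999).
\bibitem{KennedyYorke} J. Kennedy and J.A. Yorke, {\em Trans. Amer. Math. Soc.} {\bf 353}, 2513 (2001).
\bibitem{PapiniZanolin} D. Papini and F. Zanolin, {\em Adv. Nonlinear Stud.} {\bf 4}, 71 (2004).
\bibitem{Falconer} K. Falconer, {\em Fractal Geometry} (Wiley, 1990), ch.~7.
\end{thebibliography}

\end{document}
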